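\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Pol{\mathcal{P}}
\def\Lin{\mathcal{L}}
\def\wt{\widetilde{\otimes}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Tensor products do not preserve the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Daugavet property passes neither to injective nor to projective tensor products, even if every factor has it. This settles a question asked by Werner in 2001. More precisely, for each $n\geq 2$ and for real or complex scalars, we construct a quotient $X$ of $L_1$ such that $X$ and $X'$ have the Daugavet property, the unit ball of $\wt^n_\varepsilon X$ has a strongly exposed point, and the norm of $\wt^n_\pi X'$ has a point of Fr\'echet differentiability. The same holds for the symmetric tensor products. We also give a necessary condition for a tensor norm to preserve the Daugavet property, and show that every projective tensor norm of order two violates it. As an application, the Daugavet property does not imply the weak operator Daugavet property.
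\end{abstract}

\maketitle

\section*{Introduction}

A Banach space has the Daugavet property if $\|Id+T\|=1+\|T\|$ for all its rank-one operators $T$. It is well known that $C(K,E)$ and $L_1(\mu,E)$ have this property for every Banach space $E\neq\{0\}$, provided that $K$ has no isolated points and $\mu$ has no atoms (see \cite{KSSW,Wer}). These spaces are $C(K)\wt_\varepsilon E$ and $L_1(\mu)\wt_\pi E$, and Werner asked in \cite[Section 6, (3)]{Wer} whether injective and projective tensor products inherit the Daugavet property from one of their factors, or from both. Kadets, Kalton and Werner \cite{KKW} showed that one factor is not enough for complex spaces, and Langemets, Lima and Rueda Zoca \cite{LLR} gave real examples. In these examples the other factor is finite dimensional.

When both factors have the property, the previous results we know of are all positive. Rueda Zoca, Tradacete and Villanueva \cite{RTV} proved that $L_1(\mu)\wt_\varepsilon L_1(\nu)$ has the Daugavet property for non-atomic measures, and so does the projective tensor product of two $L_1$-preduals with the Daugavet property. Mart\'{\i}n and Rueda Zoca \cite{MR} introduced a stronger condition, the weak operator Daugavet property, and showed that it is stable under projective tensor products. They also obtained the Daugavet property for the symmetric projective tensor powers of several classical spaces. The general case is described in \cite[Section 9]{ALMR} as one of the oldest open questions of the theory.

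In this article we answer the question in the negative for both norms. Our main result (Theorem~\ref{main}) provides, for each $n\geq2$, a space $X$ such that $X$ and $X'$ have the Daugavet property, while none of
$$\wt^n_\varepsilon X,\qquad \wt^{n,s}_{\varepsilon_s}X,\qquad \wt^n_\pi X',\qquad \wt^{n,s}_{\pi_s}X'$$
has it. In fact, the unit balls of the first two spaces have strongly exposed points, and the norms of the last two have points of Fr\'echet differentiability. As an application, we get Daugavet spaces without the weak operator Daugavet property. We also find a finite codimensional subspace $V$ of a $C(K)$ space which has the Daugavet property and such that $V\wt_\alpha V$ fails it for every projective tensor norm $\alpha$.

Our construction has some resemblance to the method used by Carando and Galicer \cite{CG} to prove their Lewis type theorem. They connect each factor with an $\ell_1$-space and an $\ell_\infty$-space through the canonical quotient map $Q$ and the canonical embedding $I$, change one variable at a time, and reach the symmetric case by making the same change in all the variables. Their goal is to show that certain liftings exist. We use the same maps to exploit liftings and extensions that do not exist. We glue a non-atomic space of $L_1$ or $C(K)$ type to a finite dimensional space along $Q$ or $I$, and the result has the Daugavet property. Roughly speaking, if its tensor powers had the property too, then a tensor on the finite dimensional space could be moved into the non-atomic part with little change of norm. Proposition~\ref{associates} makes this precise for the map $I$ and an arbitrary tensor norm. The theorem proved in \cite{CG} concerns Asplund spaces, and these never have the Daugavet property.

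The polynomial case needs an algebraic argument which is not required for multilinear forms, so we leave it for the end. Section~\ref{prelim} fixes the notation and collects the facts we use. In Section~\ref{constructions} we define the spaces, state the main theorem and study general tensor norms. Section~\ref{full} deals with full tensor products. In Section~\ref{symmetric} we treat polynomials, complete the proof of Theorem~\ref{main} and pose some questions.

Our references are \cite{DF} for tensor norms and Grothendieck's inequality, \cite{Flo} for symmetric tensor products and \cite{Wer} for the Daugavet property.

\section{Preliminaries}\label{prelim}

The scalar field $\K$ is $\R$ or $\C$. For a Banach space $W$ we write $W'$, $B_W$ and $S_W$ for its dual, its closed unit ball and its unit sphere. The spaces of continuous $n$-linear forms and $n$-homogeneous polynomials on $W$, with their supremum norms, are $\Lin^n(W)$ and $\Pol^n(W)$. The symmetric $n$-linear form of a polynomial $q$ is $\check q$, and an exponent in one of its arguments indicates repetition. We have isometrically
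\begin{equation}\label{dualities}
\begin{aligned}
\big(\wt^n_\pi W\big)'&=\Lin^n(W), &\qquad \wt^n_\varepsilon W&\subset \Lin^n(W'),\\
\big(\wt^{n,s}_{\pi_s} W\big)'&=\Pol^n(W), &\qquad \wt^{n,s}_{\varepsilon_s} W&\subset \Pol^n(W').
\end{aligned}
\end{equation}

All tensor norms $\alpha$ are finitely generated. They satisfy $\varepsilon\leq\alpha\leq\pi$ and the metric mapping property $\|T_1\otimes\dots\otimes T_n\|\leq\|T_1\|\cdots\|T_n\|$. A tensor norm is projective if tensor products of metric surjections are metric surjections.

We will use the following characterization, due to Kadets, Shvydkoy, Sirotkin and Werner \cite{KSSW} for slices and to Shvydkoy \cite{Shv} for weakly open sets. It holds for both scalar fields, since a complex space has the Daugavet property exactly when the underlying real space does.

\begin{lemma}\label{charact}
A Banach space $W$ has the Daugavet property if and only if
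$$\sup_{w\in\mathcal O}\|y+w\|=2$$
for every $y\in S_W$ and every nonempty relatively weakly open set $\mathcal O\subset B_W$.
\end{lemma}

Since an operator and its adjoint have the same norm, the Daugavet property passes from $W'$ to $W$.

A point $w\in S_W$ is strongly exposed by $\phi\in S_{W'}$ if $\phi(w)=1$ and every sequence $(w_m)$ in $B_W$ with $\phi(w_m)\to1$ converges to $w$. By \v{S}mulyan's criterion \cite[Theorem I.1.4]{DGZ}, the norm of $W$ is Fr\'echet differentiable at $\phi\in S_W$ if and only if $\phi$ strongly exposes a point $Z$ of $B_{W'}$.

\begin{remark}\label{excluded}
If $W$ has the Daugavet property, then $B_W$ has no strongly exposed points and the norm of $W$ is nowhere Fr\'echet differentiable.
\end{remark}

Indeed, the first claim follows from Lemma~\ref{charact} with $y$ equal to minus the exposed point. For the second, take $\phi$ and $Z$ as above and $\eta>0$. There is $w\in B_W$ with $\re Z(w)<-1+\eta$ and $\|\phi+w\|>2-\eta$. If $T\in S_{W'}$ norms $\phi+w$, then $\re T(\phi)>1-\eta$ and $\re T(w)>1-\eta$. Hence $\|T-Z\|\geq 2-2\eta$, which is impossible for small $\eta$.

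\section{Two constructions of Daugavet spaces}\label{constructions}

Let $F\neq\{0\}$ be a finite dimensional normed space. Let $\Gamma$ be a finite or countable subset of $S_{F'}$ such that $\|u\|=\sup_{\gamma\in\Gamma}|\gamma(u)|$ for all $u\in F$. The canonical maps
$$Q:\ell_1(\Gamma)\to F',\quad Qa=\sum_{\gamma}a_\gamma\gamma,\qquad\qquad I:F\to\ell_\infty(\Gamma),\quad Iu=(\gamma(u))_\gamma,$$
are a metric surjection and an isometric embedding, and $I=Q'$. We equip $[0,1]\times\Gamma$ with the product of the Lebesgue measure and the counting measure, and write $1\otimes a$ for the function $(t,\gamma)\mapsto a_\gamma$.

\begin{definition}
The spaces associated with $F$ and $\Gamma$ are
\begin{align*}
X_F&=L_1([0,1]\times\Gamma)\big/\{1\otimes a: a\in\ker Q\},\\
V_F&=\{f\in C([0,1],\ell_\infty(\Gamma)) : f(0)\in I(F)\}.
\end{align*}
\end{definition}

The space $X_F$ is a quotient of $L_1[0,1]$. Its dual is the annihilator of the subspace we have divided by, that is,
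$$Y_F:=X_F'=\Big\{f\in L_\infty([0,1]\times\Gamma): \Big(\int_0^1f(t,\gamma)\,dt\Big)_\gamma\in I(F)\Big\}.$$
We identify $F$ isometrically with a subspace of $Y_F$ by means of $u\mapsto1\otimes Iu$. Integration in $t$ then defines a projection $P:Y_F\to F$ of norm one, whose kernel is
$$H=\Big\{h\in L_\infty([0,1]\times\Gamma):\int_0^1h(t,\gamma)\,dt=0\ \text{ for all }\gamma\in\Gamma\Big\}.$$
Note that $P$ is the adjoint of the operator $j:F'\to X_F$ given by $j(Qa)=[1\otimes a]$.

The next result comes from a standard perturbation argument, familiar from the theory of rich subspaces (see \cite{Wer}).

\begin{proposition}\label{daugavet}
The spaces $X_F$, $Y_F$ and $V_F$ have the Daugavet property.
\end{proposition}

\begin{proof}
Let $f\in S_{Y_F}$, $g\in B_{Y_F}$ and $\eta>0$. There are $\gamma\in\Gamma$, a scalar $\omega$ of modulus one and a set $A\subset[0,1]$ of positive measure such that $|f(t,\gamma)-\omega|<\eta$ on $A$. Take pairwise disjoint sets $A_m\subset A$ of positive measure and put
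$$h_m=(\omega-g)1_{A_m\times\{\gamma\}},\qquad c_m=\int_0^1h_m(t,\gamma)\,dt,$$
$$g_m=g+h_m-c_m1_{[0,1]\times\{\gamma\}}.$$
Then $g_m\in g+H\subset Y_F$ and $c_m\to0$. The sequence $(h_m)$ is bounded and disjointly supported, so it is weakly null in $L_\infty$. Hence $g_m\to g$ weakly. Moreover,
$$\|g_m\|\leq1+|c_m|\qquad\text{and}\qquad\|f+g_m\|\geq2-\eta-|c_m|.$$
The vectors $g_m/(1+|c_m|)$ show that $Y_F$ satisfies the condition of Lemma~\ref{charact}. Thus $Y_F$ and its predual $X_F$ have the Daugavet property.

For $V_F$ we may take as $A$ an open subinterval of $(0,1)$. Choose disjointly supported continuous functions $\chi_m:[0,1]\to[0,1]$ that vanish outside $A$ and attain the value $1$. Let $g_m$ be obtained from $g$ by replacing its coordinate $g_\gamma$ with $(1-\chi_m)g_\gamma+\chi_m\omega$. Then $g_m\in B_{V_F}$, $g_m\to g$ weakly and $\|f+g_m\|\geq2-\eta$.
\end{proof}

We can now state our main result.

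\begin{theorem}\label{main}
For every $n\geq2$ there is a quotient $X$ of $L_1[0,1]$ such that $X$ and $X'$ have the Daugavet property and
\begin{itemize}
\item[a)] the unit balls of $\wt^n_\varepsilon X$ and $\wt^{n,s}_{\varepsilon_s}X$ have strongly exposed points;
\item[b)] the norms of $\wt^n_\pi X'$ and $\wt^{n,s}_{\pi_s}X'$ have points of Fr\'echet differentiability.
\end{itemize}
In particular, none of these four tensor products has the Daugavet property.
\end{theorem}

The space $X$ will be $X_F$ for a space $F$ of real dimension four. The proof is completed in Section~\ref{symmetric}, where we also show that $X'$ can be replaced by a separable space. The case $n=2$ answers Werner's question.

\begin{corollary}
There are Banach spaces $X$ and $Y$ with the Daugavet property such that $X\wt_\varepsilon X$ and $Y\wt_\pi Y$ fail it.
\end{corollary}

The weak operator Daugavet property implies the Daugavet property, and the projective tensor product of two spaces with the former property has it as well \cite{MR}. Therefore $Y$ cannot have it, and we get:

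\begin{corollary}
The Daugavet property does not imply the weak operator Daugavet property.
\end{corollary}

\bigskip

We turn to arbitrary tensor norms. The next proposition, which does not depend on Theorem~\ref{main}, shows that a tensor norm can only preserve the Daugavet property if it is dominated by the sum of its injective associates in the separate variables.

\begin{proposition}\label{associates}
Let $\alpha$ be a tensor norm of order $n$. For $1\leq k\leq n$, let $F_k$ and $\Gamma_k$ be as above, with embeddings $I_k:F_k\to\ell_\infty(\Gamma_k)$. If $\big(\wt_{k=1}^nV_{F_k},\alpha\big)$ has the Daugavet property, then every $z\in\otimes_{k=1}^nF_k$ satisfies
$$\alpha(z)\leq2^{n-1}\sum_{k=1}^n\alpha\big((Id\otimes\dots\otimes I_k\otimes\dots\otimes Id)z\big).$$
\end{proposition}

\begin{proof}
Assume that $\alpha(z)=1$ and let $\sigma$ be the sum in the statement. Let $J_k:F_k\to V_{F_k}$ send $u$ to the constant function $I_ku$, and define $P_k:V_{F_k}\to F_k$ by $I_kP_kf=f(0)$. These are contractions and $P_kJ_k=Id$. Boldface letters will denote tensor products of operators, as in $\mathbf J=J_1\otimes\dots\otimes J_n$.

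We have $\alpha(\mathbf Jz)=1$. Since $\mathbf P$ has finite rank, the condition $\alpha(\mathbf Pw-z)<\eta$ defines a weak neighbourhood of $\mathbf Jz$ for each $\eta>0$. By Lemma~\ref{charact} and density, there is $w$ in the algebraic tensor product such that
$$\alpha(w)\leq1,\qquad\alpha(\mathbf Pw-z)<\eta,\qquad\alpha(w-\mathbf Jz)>2-\eta.$$

Let $\chi(t)=\max(0,1-t/\delta)$ and let $M_k$ be multiplication by $\chi$ on $V_{F_k}$. For each $f\in V_{F_k}$ we have $\|M_kf-M_kJ_kP_kf\|\to0$ as $\delta\to0$. We may therefore fix $\delta$ so that $\alpha(\mathbf Mw-\mathbf{MJP}w)<\eta$. Now write
\begin{equation}\label{split}
\begin{aligned}
w-\mathbf Jz={}&(w-\mathbf Mw)+(\mathbf Mw-\mathbf{MJP}w)\\
&+\mathbf{MJ}(\mathbf Pw-z)-(\mathbf J-\mathbf{MJ})z.
\end{aligned}
\end{equation}
The two middle terms have norm less than $\eta$.

The operators $U_k=Id-2M_k$ are contractions. Expanding $\mathbf M=2^{-n}\otimes_k(Id-U_k)$, we see that $\mathbf M$ is $2^{-n}$ times the sum of the identity and $2^n-1$ contractions. Hence
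$$\alpha(w-\mathbf Mw)\leq(1-2^{-n})+(2^n-1)2^{-n}=2-2^{1-n}.$$

For the last term of \eqref{split} we change one variable at a time:
$$\mathbf J-\mathbf{MJ}=\sum_{k=1}^nM_1J_1\otimes\dots\otimes M_{k-1}J_{k-1}\otimes(Id-M_k)J_k\otimes J_{k+1}\otimes\dots\otimes J_n.$$
Since $1-\chi$ vanishes at $0$, the formula $A_ka=(1-\chi)a$ defines a contraction $A_k:\ell_\infty(\Gamma_k)\to V_{F_k}$, and $(Id-M_k)J_k=A_kI_k$. Thus $\alpha((\mathbf J-\mathbf{MJ})z)\leq\sigma$.

Altogether $2-\eta<2-2^{1-n}+2\eta+\sigma$. Letting $\eta\to0$ gives $\sigma\geq2^{1-n}$.
\end{proof}

\begin{corollary}\label{projective}
There is a finite codimensional subspace $V$ of a separable $C(K)$ space such that $V$ has the Daugavet property and $V\wt_\alpha V$ fails it for every projective tensor norm $\alpha$ of order two.
\end{corollary}

\begin{proof}
Fix an integer $d>(24K_G)^2$, where $K_G$ is Grothendieck's constant. Choose a finite set $\Gamma$ of functionals on $\K^d$ such that
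$$\|u\|_2\leq\|u\|_F:=\max_{\gamma\in\Gamma}|\gamma(u)|\leq2\|u\|_2.$$
Discarding the superfluous ones, we may assume that $\Gamma\subset S_{F'}$. The space $V=V_F$ has finite codimension in $C([0,1]\times\Gamma)$ and has the Daugavet property. Put $z=\sum_{i=1}^de_i\otimes e_i$.

Let $\alpha$ be projective. Suppose that $w=(w_{xy})\in\ell_1(B_{\ell_2^d})\otimes\ell_1(B_{\ell_2^d})$ is mapped to $z$ by the canonical quotient maps. Taking traces and applying Grothendieck's inequality, we get
$$d=\sum_{x,y}w_{xy}\sum_{i=1}^dx_iy_i\leq K_G\,\varepsilon(w)\leq K_G\,\alpha(w).$$
Consequently,
$$\alpha(z;F\otimes F)\geq\alpha(z;\ell_2^d\otimes\ell_2^d)\geq d/K_G>24\sqrt d.$$

On the other hand, a bilinear form $B$ of norm one on $\ell_\infty(\Gamma)\times F$ gives an operator $S:\ell_\infty(\Gamma)\to\ell_2^d$ of norm at most $2$. By the little Grothendieck theorem, its $2$-summing norm is at most $2\sqrt{\pi/2}<3$. The family $(Ie_i)_i$ has weak $\ell_2$-norm at most $2$, so
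$$\Big|\sum_iB(Ie_i,e_i)\Big|\leq\sqrt d\,\Big(\sum_i\|SIe_i\|_2^2\Big)^{1/2}\leq6\sqrt d.$$
Hence $(I\otimes Id)z$ and $(Id\otimes I)z$ have $\pi$-norm, and so $\alpha$-norm, at most $6\sqrt d$. If $V\wt_\alpha V$ had the Daugavet property, Proposition~\ref{associates} would give $\alpha(z)\leq24\sqrt d$, a contradiction.
\end{proof}

\section{Full tensor products}\label{full}

From now on $n\geq2$ is fixed, and $F$ is $\C^2$ with the norm
$$\|u\|=(|u_1|^n+|u_2|^n)^{1/n},$$
\emph{regarded as a space over $\K$}. It is smooth and strictly convex. We take a countable dense set $\Gamma\subset S_{F'}$ and write $X=X_F$ and $Y=Y_F=X'$.

Define a symmetric $n$-linear form on $F$ by
$$z(u^1,\dots,u^n)=\prod_{k=1}^nu^k_1+\prod_{k=1}^nu^k_2\qquad\text{if }\K=\C,$$
and by the real part of this expression if $\K=\R$. H\"older's inequality shows that $\|z\|=1$. Let
$$Z(f^1,\dots,f^n)=z(Pf^1,\dots,Pf^n)\qquad(f^k\in Y).$$
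Then $\|Z\|=1$. Since $P=j'$, the form $Z$ is the symmetric tensor $(\otimes^nj)z\in\otimes^nX$.

Let $\mathcal R$ be the group of $2n$-th roots of unity and fix a set $\Theta\subset(0,1)$ with $2n$ elements. For $\theta\in\Theta$ put $r_\theta=\theta^{1/n}$, $s_\theta=(1-\theta)^{1/n}$ and
$$O_\theta=\{(r_\theta\zeta,\,s_\theta\xi):\zeta,\xi\in\mathcal R\}\subset S_F.$$
Each $O_\theta$ spans $F$ over $\K$, because $\mathcal R$ contains $\pm1$ and a non-real number.

The following lemma says that the points of $O_\theta$ can be moved in many directions without leaving the unit ball of $Y$.

\begin{lemma}\label{room}
There are $c>0$ and closed subspaces $H_\theta\subset H$, for $\theta\in\Theta$, such that $H$ is their $\ell_\infty$-sum and the following holds. If $H^\theta=\bigoplus_{\theta'\neq\theta}H_{\theta'}$, then
$$\|u+h\|\leq1\qquad\text{for all }u\in O_\theta\text{ and all }h\in H^\theta\text{ with }\|h\|\leq c.$$
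\end{lemma}

\begin{proof}
Consider the compact sets
$$C_\theta=\Big\{\gamma\in S_{F'}:\max_{u\in O_\theta}|\gamma(u)|=1\Big\}.$$
They are pairwise disjoint. Indeed, if $\gamma\in S_{F'}$ has modulus one at two unit vectors $u$ and $v$, then strict convexity makes $v$ a unimodular multiple of $u$, and so $|u_1|=|v_1|$.

Choose pairwise disjoint open neighbourhoods $D_\theta$ of the sets $C_\theta$ in $S_{F'}$. By compactness, there is $c>0$ such that $|\gamma(u)|\leq1-c$ whenever $u\in O_\theta$ and $\gamma\in S_{F'}\setminus D_\theta$. Take a partition $(\Gamma_\theta)_{\theta\in\Theta}$ of $\Gamma$ with $\Gamma\cap D_\theta\subset\Gamma_\theta$. Let $H_\theta$ consist of the functions in $H$ which vanish outside $[0,1]\times\Gamma_\theta$. The condition that defines $H$ involves each $\gamma$ separately, so $H$ is the $\ell_\infty$-sum of these subspaces.

Let $u$ and $h$ be as in the statement. On $[0,1]\times\Gamma_\theta$ we have $h=0$ and $|u|\leq1$. On the complement we have $|h|\leq c$ and $|u|\leq1-c$.
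\end{proof}

Let $\mathcal T_\theta$ be the set of $n$-tuples $\mathbf u=(u^1,\dots,u^n)$ of points $u^k=(r_\theta\zeta_k,s_\theta\xi_k)$ of $O_\theta$ such that $\prod_k\zeta_k=\prod_k\xi_k=1$. We have $z(\mathbf u)=1$ for these tuples. Observe that any $n-1$ entries can be chosen freely in $O_\theta$, and they determine the remaining one. Put $\mathcal T=\bigcup_\theta\mathcal T_\theta$ and
$$\phi=\frac1{|\mathcal T|}\sum_{\mathbf u\in\mathcal T}u^1\otimes\dots\otimes u^n\in\otimes^nY.$$
Then $\pi(\phi)=\langle Z,\phi\rangle=1$.

\begin{theorem}\label{forms}
The tensor $\phi$ strongly exposes $Z$ in the unit ball of $\Lin^n(Y)$.
\end{theorem}

\begin{proof}
Suppose that $\|T_m\|\leq1$ and $\langle T_m,\phi\rangle\to1$. Then
\begin{equation}\label{ontuples}
T_m(\mathbf u)\to1\qquad\text{for every }\mathbf u\in\mathcal T.
\end{equation}
Since $Y=F\oplus\bigoplus_\theta H_\theta$ is a finite direct sum, it is enough to show that $T_m-Z$ tends to zero in norm on each product $W_1\times\dots\times W_n$, where every $W_k$ is $F$ or one of the spaces $H_\theta$.

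Assume first that every $W_k$ is $F$, and let $T\in\Lin^n(F)$ be a cluster point of the restrictions of the forms $T_m$. Fix $\theta$, take any $u^2,\dots,u^n\in O_\theta$ and complete them to a tuple of $\mathcal T_\theta$. Both $T(\cdot,u^2,\dots,u^n)$ and $z(\cdot,u^2,\dots,u^n)$ have norm at most one and take the value $1$ at $u^1$. As $F$ is smooth, they coincide. Since $O_\theta$ spans $F$, we get $T=z$. Thus the restrictions converge to $z$.

Now assume that $W_k=H_{\theta_k}$ for $k$ in a nonempty set $A\subset\{1,\dots,n\}$, and that $W_k=F$ for the other indices. On this product $Z$ vanishes. Pick $\theta\in\Theta$ different from all the $\theta_k$. Let $h^k\in H_{\theta_k}$ with $\|h^k\|\leq c$ for $k\in A$, and put $h^k=0$ for $k\notin A$. Given $\mathbf u\in\mathcal T_\theta$, Lemma~\ref{room} shows that the function
$$(\lambda_1,\dots,\lambda_n)\longmapsto T_m(u^1+\lambda_1h^1,\dots,u^n+\lambda_nh^n)$$
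is bounded by $1$ on $\{-1,1\}^n$. Its mean is $T_m(\mathbf u)$. The coefficient of $\prod_{k\in A}\lambda_k$ is $T_m(\mathbf v)$, where $v^k=h^k$ for $k\in A$ and $v^k=u^k$ otherwise. Parseval's identity gives
$$|T_m(\mathbf v)|^2\leq1-|T_m(\mathbf u)|^2.$$
By \eqref{ontuples}, $T_m(\mathbf v)\to0$ uniformly in the vectors $h^k$. Since $A$ is not empty, the entries $u^k$ with $k\notin A$ can be arbitrary points of the finite spanning set $O_\theta$. Hence $T_m\to0$ in norm on $W_1\times\dots\times W_n$.
\end{proof}

For $n=2$ the result extends to a whole range of tensor norms. Recall that $w_2$ is the tensor norm given by factorization through Hilbert spaces.

\begin{corollary}\label{hilbertian}
Let $n=2$ and let $\alpha$ be a tensor norm with $\alpha\leq w_2$. Then the unit ball of $X\wt_\alpha X$ has a strongly exposed point.
\end{corollary}

\begin{proof}
The space $X$ is isomorphic to the direct sum of $F'$ and the kernel of integration in $t$ on $L_1([0,1]\times\Gamma)$. So it is isomorphic to a complemented subspace of an $L_1$-space. By Grothendieck's inequality, $\varepsilon\leq\alpha\leq w_2\leq C\varepsilon$ on $X\otimes X$ for some constant $C$. Since $F$ is a Hilbert space, $\alpha(Z)\leq w_2(z)=\|z\|=1$. The unit ball of $\alpha$ therefore contains $Z$ and is contained in the unit ball of the equivalent norm $\varepsilon$. The conclusion follows from Theorem~\ref{forms}.
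\end{proof}

\section{The proof of Theorem~\ref{main} and some questions}\label{symmetric}

For polynomials we must add the same vector $h$ to all the variables. The argument with Parseval's identity is then not available for real scalars, since a real polynomial can have an interior maximum. We overcome this by using points at which the polynomial
$$p(u)=z(u,\dots,u)$$
takes both signs. Let
$$\mathcal G=\{(\zeta,\xi)\in\mathcal R^2:\zeta^n=\xi^n\},\qquad N_\theta=\{(r_\theta\zeta,s_\theta\xi):(\zeta,\xi)\in\mathcal G\}\subset O_\theta.$$
On $N_\theta$ we have $p(r_\theta\zeta,s_\theta\xi)=\zeta^n=\pm1$.

\begin{lemma}\label{design}
Let $0\leq d<n$ and $q\in\Pol^d(F)$.
\begin{itemize}
\item[a)] For every $\theta\in\Theta$ we have $\sum_{u\in N_\theta}p(u)q(u)=0$.
\item[b)] If $q$ vanishes on $N_\theta$ for $n$ different values of $\theta$, then $q=0$.
\end{itemize}
\end{lemma}

\begin{proof}
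For either scalar field, $q$ is a complex linear combination of the monomials $u_1^a\,\overline{u}_1^{\,a'}u_2^b\,\overline{u}_2^{\,b'}$ with $a+a'+b+b'=d$. On $N_\theta$ such a monomial equals
$$r_\theta^{a+a'}s_\theta^{b+b'}\,\zeta^k\xi^l,\qquad k=a-a',\quad l=b-b',$$
and $|k|+|l|\leq d<n$. The subgroup $\mathcal G$ has index two in $\mathcal R^2$. A character $\zeta^k\xi^l$, with $k$ and $l$ any integers, is trivial on $\mathcal G$ exactly when $(k,l)$ is congruent to $(0,0)$ or to $(n,n)$ modulo $2n$.

a) If $|k|+|l|<n$, neither $k$ nor $l$ is congruent to $n$. Hence the character $\zeta^{n+k}\xi^l$ is not trivial on $\mathcal G$, and its sum over $\mathcal G$ is zero.

b) The characters with $|k|+|l|<n$ are pairwise distinct on $\mathcal G$, since the difference of two such pairs $(k,l)$ has $\ell_1$-norm less than $2n$. They are therefore linearly independent. So, if $q$ vanishes on $N_\theta$, then so does the part of $q$ formed by the monomials with a given pair $(k,l)$. These monomials are distinguished by the value of $a+a'$. After division by $s_\theta^d\zeta^k\xi^l$, this part becomes a polynomial of degree at most $d$ in $r_\theta/s_\theta$ with the same coefficients. It has $n>d$ different zeros, so all its coefficients vanish.
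\end{proof}

Put $N=\bigcup_\theta N_\theta$ and
$$\psi=\frac1{|N|}\sum_{u\in N}p(u)\,u\otimes\dots\otimes u\in\otimes^{n,s}Y.$$
Then $\|p\circ P\|=\pi_s(\psi)=\langle p\circ P,\psi\rangle=1$.

\begin{theorem}\label{polynomials}
The tensor $\psi$ strongly exposes $p\circ P$ in the unit ball of $\Pol^n(Y)$.
\end{theorem}

\begin{proof}
Suppose that $\|q_m\|\leq1$ and $\langle q_m,\psi\rangle\to1$. Then
\begin{equation}\label{onpoints}
q_m(u)\to p(u)\qquad\text{for every }u\in N.
\end{equation}

We first show that the restrictions of the polynomials $q_m$ to $F$ converge to $p$. Let $q\in\Pol^n(F)$ be a cluster point and let $u\in N$. The function $v\mapsto\re\big(p(u)q(v)\big)-\|v\|^n$ is differentiable at $u$ and attains its maximum, which is $0$, at that point. Hence $p(u)\check q(\cdot,u^{n-1})$ is the norming functional of $u$. The same is true with $p$ in place of $q$. Thus, for each $v\in F$, the polynomial
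$$u\longmapsto\check q(v,u^{n-1})-\check p(v,u^{n-1})$$
of degree $n-1$ vanishes on $N$. By Lemma~\ref{design}~b) it is zero, and so $q=p$.

Next fix $\theta$ and take $h\in H^\theta$ with $\|h\|\leq c$. In the expansion
\begin{equation}\label{binomial}
q_m(u+h)=q_m(u)+\sum_{i=1}^n\binom ni\check q_m(h^i,u^{n-i}),
\end{equation}
all the terms after the first have degree less than $n$ in $u$. Lemma~\ref{design}~a) gives
$$\sum_{u\in N_\theta}p(u)q_m(u+h)=\sum_{u\in N_\theta}p(u)q_m(u).$$
The right hand side does not depend on $h$ and tends to $|N_\theta|$ by \eqref{onpoints}. By Lemma~\ref{room}, each term on the left has modulus at most one. It follows that $q_m(u+h)\to p(u)$ for each $u\in N_\theta$, uniformly in $h$.

Hence the polynomials $h\mapsto q_m(u+h)-q_m(u)$, of degree at most $n$, tend to zero uniformly on $cB_{H^\theta}$. So do their homogeneous parts. By polarization, for $1\leq i\leq n$ and $u\in N_\theta$,
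\begin{equation}\label{mixed}
\sup\big\{|\check q_m(h_1,\dots,h_i,u^{n-i})|:h_1,\dots,h_i\in B_{H^\theta}\big\}\longrightarrow0.
\end{equation}

Now let $1\leq i\leq n$ and $\theta_1,\dots,\theta_i\in\Theta$. At least $n$ elements $\theta$ of $\Theta$ differ from all of these, and for each such $\theta$ the space $H^\theta$ contains $H_{\theta_1},\dots,H_{\theta_i}$. By Lemma~\ref{design}~b), the maximum of the modulus over the union of the corresponding sets $N_\theta$ is a norm on the finite dimensional space $\Pol^{n-i}(F)$. It is therefore equivalent to the usual norm. We conclude from \eqref{mixed} that
$$\check q_m(h_1,\dots,h_i,u^{n-i})\longrightarrow0$$
uniformly for $u\in B_F$ and $h_k\in B_{H_{\theta_k}}$, $1\leq k\leq i$.

Finally, every $f\in B_Y$ can be written as $f=u+h$, where $u=Pf\in B_F$ and $h=\sum_\theta h_\theta$ with $h_\theta\in H_\theta$ and $\|h_\theta\|\leq2$. The expansion \eqref{binomial} now shows that $q_m(f)-p(Pf)\to0$ uniformly on $B_Y$.
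\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The spaces $X$ and $X'=Y$ have the Daugavet property by Proposition~\ref{daugavet}. By \eqref{dualities}, $\wt^n_\varepsilon X$ and $\wt^{n,s}_{\varepsilon_s}X$ are subspaces of $\Lin^n(Y)$ and $\Pol^n(Y)$. They contain $Z$ and $p\circ P$ respectively, so Theorems~\ref{forms} and~\ref{polynomials} give a). The same theorems, together with \v{S}mulyan's criterion, show that the norm of $\wt^n_\pi Y$ is Fr\'echet differentiable at $\phi$ and that the norm of $\wt^{n,s}_{\pi_s}Y$ is Fr\'echet differentiable at $\psi$. This is b). The last assertion follows from Remark~\ref{excluded}.
\end{proof}

\begin{remark}
Part b) of Theorem~\ref{main} also holds with a separable Daugavet space in place of $X'$.
\end{remark}

To see this, let $Y_0\subset Y$ be the closed span of $F$ and the functions $\chi\otimes e_\gamma$, where $\chi$ is a non-constant Haar function and $\gamma\in\Gamma$. If $f\in Y_0$, each $f(\cdot,\gamma)$ is a uniform limit of dyadic step functions. So for $f,g\in Y_0$, the sets $A_m$ in the proof of Proposition~\ref{daugavet} can be taken to be dyadic intervals, and then $g_m\in Y_0$. Thus $Y_0$ has the Daugavet property. Since $Y_0=F\oplus\bigoplus_\theta(H_\theta\cap Y_0)$, the proofs of Theorems~\ref{forms} and~\ref{polynomials} apply to $Y_0$ without change.

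\smallskip

Two questions are left open by these results. Corollaries~\ref{projective} and~\ref{hilbertian} rule out all projective tensor norms of order two and all tensor norms below $w_2$, but they do not cover every tensor norm. \emph{Is there a tensor norm $\alpha$ such that $E_1\wt_\alpha E_2$ has the Daugavet property whenever $E_1$ and $E_2$ have it?}

Our examples for $\varepsilon$ and for $\pi$ are different spaces, in duality with each other. \emph{Is there a single Daugavet space $E$ for which both $E\wt_\varepsilon E$ and $E\wt_\pi E$ fail the Daugavet property?}

\end{document}
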